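\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\fin}{f_{\rm in}}

\title{\bfseries A Short Proof of Weak and Stretched-Exponential Flocking in the Kinetic Cucker--Smale Model without Compact Support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the kinetic Cucker--Smale equation with communication weight
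$(1+r^2)^{-\beta/2}$, $0<\beta<1$, when neither positions nor velocities are
bounded. Markou recently proved that stretched-exponential initial tails lead
to uniform spatial tails and to an explicit stretched-exponential alignment
rate. We give a short self-contained proof of this theorem and of the
finite-moment theorem behind it, with the same hypotheses and exponents. Both
decay rates come from one time-weighted identity for the velocity variance,
followed by Markov's inequality. No localized coercivity estimate, coupled
functional of the variances, or comparison argument is required. The same
computation for the first velocity moment gives confinement of characteristics
and weak flocking at the critical moment order $2/(1-\beta)$, which had been
left open.
\end{abstract}

\section{Introduction}

\subsection{From compact supports to distributions with tails}
In the model of Cucker and Smale \cite{CS}, each agent relaxes its velocity
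toward those of the others, at a rate that weakens with distance. Large
populations are described by the kinetic equation \cite{HT,HL,CFRT}
\begin{equation}\label{eq:model}
\partial_tf_t+v\cdot\nabla_xf_t+\nabla_v\cdot(F[f_t]f_t)=0,\qquad
F[f_t](x,v)=\kappa\int\psi(|x-y|)(w-v)\dd f_t(y,w).
\end{equation}
Here $f_t$ is a probability measure on $\mathbb R^d\times\mathbb R^d$,
$\kappa>0$, and
\[
\psi(r)=(1+r^2)^{-\beta/2},\qquad 0<\beta<1.
\]
Let $\cX(t)$ and $\cV(t)$ be the variances of position and velocity under
$f_t$. One speaks of \emph{weak flocking} when $\cX$ stays bounded and
$\cV$ tends to zero.

If the initial support is compact, its spatial diameter remains bounded, so
all pairs interact at a uniformly positive rate and $\cV$ decays exponentially
\cite{HL,CFRT}. A distribution with spatial tails always contains pairs that
interact arbitrarily slowly. The speed of alignment then depends on how much
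mass these pairs carry, and that mass is itself moved by the flow.

\subsection{Previous results without compact support}
Ha and Wang \cite{HW} proved weak flocking for polynomial and exponential
tails in both variables; we refer to their paper for earlier work with bounded
velocities. They split the dissipation between an expanding ``effective
region'' and its complement, whose mass they bound through the growth of
moments. Ha, Wang, Wu, and Zeng \cite{HWWZ} use this method in the presence of
delay and noise. Moments of position and velocity of order above $2/(1-\beta)$
appear in their hypotheses.

The results that concern us are due to Markou \cite{M}. His Theorem~2.3 gives
weak flocking, an algebraic rate, and a uniform bound on each characteristic,
assuming a second moment in position and a moment of order $m>2/(1-\beta)$ in
velocity. His main result, Theorem~2.5, treats exponential moments of order
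$p$ in position and $q$ in velocity. It propagates a spatial exponential
moment of order $\sigma=\min\{p,(1-\beta)q\}$ and gives
\[
\cV(t)\le C\exp\big[-c(1+t)^{\sigma/(\sigma+\beta)}\big].
\]
An atomic example in \cite{M} shows that this exponent is optimal when
$\sigma=p$.

The proof in \cite{M}, the only one known to us, begins with a coercivity
estimate on balls. A radius depending on both variances turns it into a
nonlinear differential inequality, which is closed with a Lyapunov functional
coupling $\cX$ and $\cV$. Individual characteristics are bounded next. A second
choice of radius then gives a forced differential inequality, which is solved
by constructing a supersolution.

\subsection{Aim of this work and main results}
We replace all of these steps, except the bound on characteristics, by one
identity. Let $(X_t,V_t)$ and $(X_t',V_t')$ be two characteristics with
independent initial points. For a positive increasing function $g$ of time,
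\begin{equation}\label{eq:intro}
\ddt\big(g^2\cV\big)
=g^2\,\E\Big[\Big(\frac{\dot g}{g}-\kappa\psi(|X_t-X_t'|)\Big)|V_t-V_t'|^2\Big].
\end{equation}
Only the pairs that interact more slowly than $\dot g/g$ contribute positively.
If a suitable power of their mass is $O(1/g)$, then so is $\cV$
(Lemma~\ref{lem:weight}).

We use this twice. With $g$ a power of $1+t$, the crude fact that particles
travel a distance $O(t)$ already yields the algebraic rate of \cite{M}, before
anything is known about cohesion. Cohesion follows by integrating in time,
which is why no coupled functional is needed. The bound on characteristics then
gives the spatial tails, and the choice $g=\exp(c(1+t)^{\sigma/(\sigma+\beta)})$
gives the final rate.

As a by-product, the analogue of \eqref{eq:intro} for the first velocity moment
confines characteristics as soon as $m>1/(1-\beta)$. This yields weak flocking
at $m=2/(1-\beta)$, a case raised as a question in \cite[Section~8]{M}.

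Several ingredients have earlier sources. Multiplying an energy by a time
weight and discarding the region of strong damping is a standard device for
the Boltzmann equation with soft potentials; see Caflisch \cite{Caf} and Strain
and Guo \cite{SG}. It is closely related to weak Poincar\'e inequalities
\cite{RW}. Bounding the mass of distant pairs by the linear growth of moments
is the idea of \cite{HW}. The functional in Lemma~\ref{lem:confine} is that of
Ha and Liu \cite{HL}, in the forced form used by Pignotti and Reche Vallejo
\cite[Lemma~4.1]{PR} and by Markou \cite[Lemma~5.3]{M}. Our contribution is to
organize the proof around \eqref{eq:intro} and to use its first-moment version.
Every estimate that we need is proved below.

Section~\ref{sec:setting} contains the statements, and
Section~\ref{sec:weight} the weighted estimate. Sections~\ref{sec:weak}
and~\ref{sec:tails} prove Markou's two theorems. Section~\ref{sec:critical},
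which is not needed for them, treats the critical moment, and
Section~\ref{sec:discussion} lists some remaining questions.

\section{Setting and main theorems}\label{sec:setting}
Fix $d\ge1$, $\kappa>0$, $0<\beta<1$, and put $\alpha=1-\beta$. Let $\fin$ be a
Borel probability measure on $\mathbb R^{2d}$ with finite second moments. We
work in the solution class of \cite{M}.

\begin{definition}[Lagrangian solutions]
A global Lagrangian solution of \eqref{eq:model} is a family
$f_t=(\mathbf X_t,\mathbf V_t)_\#\fin$, $t\ge0$, with two properties. The map
$t\mapsto(\mathbf X_t,\mathbf V_t)$ is continuous into $L^2(\fin)$. For
$\fin$-a.e.\ $z$, the curve $t\mapsto(\mathbf X_t(z),\mathbf V_t(z))$ starts at
$z$, is locally absolutely continuous, and solves
$\dot{\mathbf X}_t=\mathbf V_t$,
$\dot{\mathbf V}_t=F[f_t](\mathbf X_t,\mathbf V_t)$.
\end{definition}

Such solutions exist by \cite[Theorem~3.1]{M}. The theorems below apply to
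every one of them, and their proofs use neither existence nor uniqueness.

By Fubini's theorem and the antisymmetry of the interaction, the mean velocity
$v_c$ is constant. Hence the mean position is $x_c(t)=x_c(0)+tv_c$. Set
\[
X_t=\mathbf X_t-x_c(t),\qquad V_t=\mathbf V_t-v_c.
\]
A prime denotes evaluation at a second label $z'$. We write $\Pb$ for
$\fin\otimes\fin$, $\E$ for integration against $\Pb$, and $\E'$ for
integration in $z'$ alone. The norm of $L^s(\Pb)$ is $\|\cdot\|_s$. Thus
\[
\cX(t)=\|X_t\|_2^2,\qquad \cV(t)=\|V_t\|_2^2,\qquad \E V_t=0.
\]
With $\psi_t=\psi(|X_t-X_t'|)$ and $\rho_t=1+|X_t-X_t'|$, we have
\begin{equation}\label{eq:char}
\dot X_t=V_t,\qquad \dot V_t=\kappa\,\E'\big[\psi_t(V_t'-V_t)\big],
\qquad \rho_t^{-\beta}\le\psi_t\le1.
\end{equation}

The next two theorems are \cite[Theorems~2.3 and~2.5]{M}.

\begin{theorem}[Weak flocking and confinement]\label{thm:finite}
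Suppose that $\|V_0\|_m<\infty$ for some $m>2/(1-\beta)$, and let
$\eta=\beta m/[2(m-2)]\in(0,1/2)$. Then
\begin{gather}
\cV(t)\le C(1+t)^{-1/\eta},\qquad
\int_0^\infty\sqrt{\cV(t)}\dd t\le C,\qquad
\sup_{t\ge0}\cX(t)\le C,\label{eq:weak}\\
\sup_{t\ge0}|X_t(z)|\le C\big(1+|X_0(z)|+|V_0(z)|^{1/(1-\beta)}\big)
\quad\text{for $\fin$-a.e.\ }z.\label{eq:confine}
\end{gather}
The constant $C$ depends only on $\beta,\kappa,m$ and on upper bounds for
$\cX(0)$ and $\|V_0\|_m$.
\end{theorem}

\begin{theorem}[Uniform tails and stretched-exponential alignment]\label{thm:main}
Suppose that, for some $a,b,p,q>0$,
\[
M:=\E\exp\big(a|X_0|^p+b|V_0|^q\big)<\infty.
\]
Let $\sigma=\min\{p,(1-\beta)q\}$ and $\vartheta=\sigma/(\sigma+\beta)$. Then
\begin{align}
\sup_{t\ge0}\int e^{a_*|x-x_c(t)|^\sigma}\dd f_t&\le C,\label{eq:tail}\\
\cV(t)&\le Ce^{-c(1+t)^\vartheta}\qquad(t\ge0),\label{eq:rate}
\end{align}
where $a_*,c,C>0$ depend only on $\beta,\kappa,a,b,p,q,M$.
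\end{theorem}

As in \cite{M}, convergence of the spatial profile follows. Here $W_2$ is the
quadratic Wasserstein distance.

\begin{corollary}[Limiting spatial profile]\label{cor:profile}
In the setting of Theorem~\ref{thm:finite}, $X_t$ has a limit $X_\infty$ in
$L^2(\fin)$, and
\[
W_2\big((X_t)_\#\fin,(X_\infty)_\#\fin\big)\le\|X_t-X_\infty\|_2
\le C(1+t)^{1-1/(2\eta)}.
\]
In the setting of Theorem~\ref{thm:main}, the last bound improves to
$Ce^{-c(1+t)^\vartheta/4}$, and $\E e^{a_*|X_\infty|^\sigma}\le C$.
\end{corollary}

The last statement goes beyond \cite{M}.

\begin{theorem}[The critical velocity moment]\label{thm:critical}
\leavevmode
\begin{enumerate}
\item[(i)] If $\|V_0\|_m<\infty$ for some $m>1/(1-\beta)$, then
$\int_0^\infty\|V_t\|_1\dd t<\infty$ and \eqref{eq:confine} holds.
\item[(ii)] If $\|V_0\|_{2/(1-\beta)}<\infty$, then $\sup_t\cX(t)<\infty$,
$\cV(t)\le C(1+t)^{-2}$, and $X_t$ converges in $L^2(\fin)$.
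\item[(iii)] If $d=1$, weak flocking implies $\|V_0\|_{2/(1-\beta)}<\infty$.
\end{enumerate}
\end{theorem}

\section{Moment identities and the main weighted estimate}\label{sec:weight}
We first record the usual dissipation identities. For $s\ge1$, let
$G_s(v)=|v|^{s-2}v$, with $G_s(0)=0$, and put
\[
D_s=\big(G_s(V_t)-G_s(V_t')\big)\cdot(V_t-V_t').
\]
Then $D_s\ge0$, because $sG_s$ is a subgradient of the convex function
$|v|^s$. Note that $D_2=|V_t-V_t'|^2$.

\begin{lemma}[Velocity moments]\label{lem:moments}
For a.e.\ $z$ and a.e.\ $t$,
\begin{equation}\label{eq:speed}
\ddt|V_t|\le\kappa\|V_t\|_1-\kappa|V_t|\,\E'\psi_t.
\end{equation}
If $s\ge1$ and $\|V_0\|_s<\infty$, then $\E|V_t|^s$ is locally absolutely
continuous, and
\begin{equation}\label{eq:diss}
\E|V_t|^s=\frac12\E D_s,\qquad
\ddt\E|V_t|^s=-\frac{\kappa s}{2}\,\E[\psi_tD_s].
\end{equation}
In particular, $\|V_t\|_s\le\|V_0\|_s$.
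\end{lemma}

\begin{proof}
For a.e.\ $t$ we have $\ddt|V_t|^s=sG_s(V_t)\cdot\dot V_t$. This includes the
zeros of $V_t$, since they are minima of $|V_t|^s$. Taking $s=1$ and using
\eqref{eq:char} gives \eqref{eq:speed}.

The norm $\|V_t\|_1$ is locally bounded by the $L^2$ continuity. So
\eqref{eq:speed} and \eqref{eq:char} give $|V_t|+|\dot V_t|\le C_T(1+|V_0|)$ on
each interval $[0,T]$. We may therefore differentiate $\E|V_t|^s$ under the
integral. Exchanging $z$ and $z'$ yields the second identity in
\eqref{eq:diss}. For the first, expand $D_s$ and use independence together with
$\E V_t=0$.
\end{proof}

Both rates of alignment will be read off from the following lemma.

\begin{lemma}[Decay from the mass of slow pairs]\label{lem:weight}
Let $m>2$ and $\|V_0\|_m<\infty$. Let $g:[0,\infty)\to(0,\infty)$ be $C^1$ and
nondecreasing, and define the set of slow pairs by
\[
S_t=\big\{\kappa\rho_t^{-\beta}<\dot g(t)/g(t)\big\}.
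\]
If $\Pb(S_t)^{1-2/m}\le K/g(t)$ for all $t\ge0$, then
\[
\cV(t)\le\frac{(g(0)+4K)\|V_0\|_m^2}{g(t)}\qquad(t\ge0).
\]
\end{lemma}

\begin{proof}
Outside $S_t$ we have $\dot g/g\le\kappa\psi_t$. By \eqref{eq:diss} with $s=2$,
H\"older's inequality, and the bound $\|V_t-V_t'\|_m\le2\|V_0\|_m$,
\begin{align*}
\ddt\big(g^2\cV\big)
&=g^2\,\E\big[(\dot g/g-\kappa\psi_t)|V_t-V_t'|^2\big]
\le g\dot g\,\E\big[\mathbf 1_{S_t}|V_t-V_t'|^2\big]\\
&\le4\|V_0\|_m^2\,g\dot g\,\Pb(S_t)^{1-2/m}
\le4K\|V_0\|_m^2\,\dot g.
\end{align*}
Integrate, use $g(0)^2\cV(0)\le g(0)g(t)\|V_0\|_m^2$, and divide by $g(t)^2$.
\end{proof}

\section{Weak flocking and confinement of characteristics}\label{sec:weak}
When $g$ is a power of $1+t$, slow pairs are at distance at least of order
$t^{1/\beta}$. Such pairs are rare, since particles travel a distance $O(t)$
and $1/\beta>1$.

\begin{lemma}[Mass of distant pairs]\label{lem:distant}
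If $m\ge1$, $\|V_0\|_m<\infty$, and $\varepsilon>0$, then
\[
\Pb\big\{\rho_t>\varepsilon(1+t)^{1/\beta}\big\}
\le C(1+t)^{-\min\{2,\,\alpha m\}/\beta},
\]
where $C$ depends only on $\varepsilon,m$ and upper bounds for $\cX(0)$ and
$\|V_0\|_m$.
\end{lemma}

\begin{proof}
By Minkowski's inequality and Lemma~\ref{lem:moments},
$\|\rho_t-\rho_0\|_m\le2\|X_t-X_0\|_m\le2t\|V_0\|_m$. Markov's inequality gives
\[
\Pb\{\rho_t>R\}\le\Pb\Big\{\rho_0>\frac R2\Big\}
+\Pb\Big\{\rho_t-\rho_0>\frac R2\Big\}
\le\Big(\frac{2\|\rho_0\|_2}{R}\Big)^2+\Big(\frac{4t\|V_0\|_m}{R}\Big)^m.
\]
Take $R=\varepsilon(1+t)^{1/\beta}$ and note that $1/\beta-1=\alpha/\beta$.
\end{proof}

Next we bound a single characteristic, with the functional of \cite{HL,PR,M}.

\begin{lemma}[Confinement]\label{lem:confine}
If $J:=\int_0^\infty\|V_t\|_1\dd t<\infty$, then \eqref{eq:confine} holds with
a constant depending only on $\beta,\kappa$ and an upper bound for
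$L:=1+\|X_0\|_1+J$.
\end{lemma}

\begin{proof}
We have $\E'\rho_t\le1+\|X_t\|_1+|X_t|\le L+|X_t|$. Jensen's inequality
therefore gives $\E'\psi_t\ge\E'\rho_t^{-\beta}\ge(L+|X_t|)^{-\beta}$. By
\eqref{eq:speed} and $\ddt|X_t|\le|V_t|$,
\[
\ddt\Big[|V_t|+\frac\kappa\alpha(L+|X_t|)^\alpha\Big]\le\kappa\|V_t\|_1.
\]
Hence $(L+|X_t|)^\alpha\le(L+|X_0|)^\alpha+\frac\alpha\kappa|V_0|+\alpha J$ for
all $t$. Raise this to the power $1/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Take $g(t)=(1+t)^{1/\eta}$, so that
$S_t=\{\rho_t>(\kappa\eta(1+t))^{1/\beta}\}$. Since $\alpha m\ge2$,
Lemma~\ref{lem:distant} gives
\[
\Pb(S_t)^{1-2/m}\le C(1+t)^{-\frac2\beta(1-\frac2m)}=\frac C{g(t)}.
\]
By Lemma~\ref{lem:weight},
\begin{equation}\label{eq:algebraic}
\cV(t)\le C(1+t)^{-1/\eta}.
\end{equation}
The strict inequality $\alpha m>2$ means that $1/\eta>2$, so $\sqrt{\cV}$ is
integrable. Then $\|X_t\|_2\le\|X_0\|_2+\int_0^\infty\sqrt{\cV}\dd\tau$
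completes \eqref{eq:weak}. Since $\|V_t\|_1\le\sqrt{\cV(t)}$,
Lemma~\ref{lem:confine} gives \eqref{eq:confine}.
\end{proof}

\section{Exponential tails and stretched-exponential alignment}\label{sec:tails}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: spatial tails.}
Every polynomial moment of $X_0$ and $V_0$ is bounded in terms of $M$ and the
parameters. So Theorem~\ref{thm:finite} applies, say with $m=4/\alpha$. Because
$\sigma\le p$ and $\sigma/\alpha\le q$, estimate \eqref{eq:confine} implies
\[
|X_t|^\sigma\le C_1\big(1+|X_0|^p+|V_0|^q\big).
\]
With $a_*=\min\{a,b\}/C_1$ we obtain $\E e^{a_*|X_t|^\sigma}\le e^aM$, which is
\eqref{eq:tail}.

\emph{Step 2: alignment.}
Let $a_1=3^{-\sigma}a_*$. From
$\rho_t^\sigma\le3^\sigma(1+|X_t|^\sigma+|X_t'|^\sigma)$ and independence, we
get $\E e^{a_1\rho_t^\sigma}\le C$ for all $t$. Take
\[
g(t)=e^{c(1+t)^\vartheta},\qquad\text{where $c>0$ solves}\quad
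a_1(\kappa/c)^{\sigma/\beta}=2c.
\]
On $S_t$ we have $\rho_t^\beta>(\kappa/c)(1+t)^{1-\vartheta}$. Since
$(1-\vartheta)\sigma/\beta=\vartheta$, this gives
$a_1\rho_t^\sigma>2c(1+t)^\vartheta$. Markov's inequality yields
$\Pb(S_t)\le C/g(t)^2$, and Lemma~\ref{lem:weight} with $m=4$ gives
\eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:profile}]
For $t\le T$ we have $\|X_T-X_t\|_2\le\int_t^\infty\sqrt{\cV}\dd\tau$. This
gives the limit, and inserting \eqref{eq:weak} or \eqref{eq:rate} gives the two
rates. The pair $(X_t,X_\infty)$ is an admissible coupling for $W_2$. The
exponential moment passes to the limit by Fatou's lemma along an a.e.\
convergent subsequence.
\end{proof}

\section{The critical velocity moment}\label{sec:critical}
Lemma~\ref{lem:confine} asks only for integrability of $\|V_t\|_1$. We can
estimate this norm directly, at a lower cost in moments.

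\begin{proof}[Proof of Theorem~\ref{thm:critical}]
(i) Put $\lambda=(m-1)/(\beta m)$ and $g(t)=(1+t)^\lambda$. The assumption
$\alpha m>1$ means that $\lambda>1$. By \eqref{eq:diss} with $s=1$,
\[
\ddt\big(g^2\|V_t\|_1\big)
=g^2\,\E\Big[\Big(\frac{\dot g}g-\frac\kappa2\psi_t\Big)D_1\Big],
\qquad 0\le D_1\le2|V_t-V_t'|.
\]
The integrand is positive only where
$\rho_t>(\kappa(1+t)/(2\lambda))^{1/\beta}$. By Lemma~\ref{lem:distant}, this
set has mass at most $C(1+t)^{-1/\beta}$. H\"older's inequality gives
\[
\ddt\big(g^2\|V_t\|_1\big)
\le Cg\dot g\,(1+t)^{-\frac1\beta(1-\frac1m)}=C\dot g.
\]
Thus $\|V_t\|_1\le C(1+t)^{-\lambda}$, which is integrable, and
Lemma~\ref{lem:confine} applies.

(ii) By (i), estimate \eqref{eq:confine} holds, and its right-hand side now lies
in $L^2(\fin)$. Hence $\cX$ is bounded. Part (i) also gives
$\int_0^\infty|V_t|\dd t<\infty$ a.e. So $X_t$ converges a.e., and then in
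$L^2$ by domination. Finally, the proof of \eqref{eq:algebraic} used only
$\alpha m\ge2$, and $\eta=1/2$ when $\alpha m=2$.

(iii) We use the known conservation law of the one-dimensional model
\cite{HKPZ}. Let $\Psi(y)=\int_0^y\psi(|r|)\dd r$, so that
$|\Psi(y)|\le|y|^\alpha/\alpha$. Since
$\ddt\Psi(X_t-X_t')=\psi_t(V_t-V_t')$, the quantity
$V_t+\kappa\E'\Psi(X_t-X_t')$ is constant in time. As $\cX$ is bounded, it
follows that
\[
\big(|V_0|-|V_t|\big)_+\le C\big(1+|X_0|^\alpha+|X_t|^\alpha\big),
\]
and the right-hand side is bounded in $L^{2/\alpha}(\fin)$ uniformly in $t$.
Since $\cV(t)\to0$, there are times $t_n$ with $V_{t_n}\to0$ a.e. Fatou's lemma
gives $\|V_0\|_{2/\alpha}<\infty$.
\end{proof}

\section{Discussion and open problems}\label{sec:discussion}
The proofs of Theorems~\ref{thm:finite} and~\ref{thm:main} use the weight only
through the bounds $(1+r)^{-\beta}\le\psi(r)\le1$. They therefore cover every
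Borel weight in this range, monotone or not, with constants independent of the
dimension. We have not revisited the existence theorem or the atomic example of
\cite{M}, which are separate from these estimates.

At $m=2/(1-\beta)$ we obtain all the conclusions of Theorem~\ref{thm:finite}
except the integrability of $\sqrt{\cV}$, which we do not claim. We also leave
open whether the order $m=1/(1-\beta)$ suffices for \eqref{eq:confine}. The case
$\beta=1$ is beyond the present argument, because slow pairs are then at
distance of order $t$ and Lemma~\ref{lem:distant} gives no decay.

\section{Declaration of Generative AI Use}
This manuscript, including its proofs, was written by an AI system (Claude,
Anthropic).

\end{document}
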